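# The efficiency of proportional allocation beyond Nash equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

Kelly's mechanism divides a resource in proportion to the bids. Johari and Tsitsiklis proved that its pure Nash equilibria attain $3/4$ of the optimal welfare when valuations are concave. We determine which standard equilibrium concepts keep this guarantee.

The guarantee holds, and is tight, for all correlated equilibria and for gradient-based learning. It fails for coarse correlated equilibria, whose worst-case efficiency lies in $[0.639,0.696]$. It also fails for Bayes–Nash equilibria with independent valuations, where the efficiency lies in $[0.625,0.727]$. Both lower bounds pass the previous barrier of $1/2$. With correlated valuations no constant guarantee exists: the efficiency with $n$ bidders is $(2+o(1))/\sqrt n$. These results answer several open questions of Caragiannis and Voudouris.

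## 1. Introduction

In the proportional allocation mechanism [13], each bidder pays her bid and receives a share of a divisible resource proportional to it. The *efficiency* (price of anarchy) of an equilibrium concept is the infimum, over instances and equilibria, of equilibrium welfare divided by optimal welfare.

**Previous results.** Johari and Tsitsiklis [12] proved that pure Nash equilibria have efficiency exactly $3/4$. For coarse correlated equilibria, and for Bayes–Nash equilibria with independent valuations, Syrgkanis and Tardos [16] proved a lower bound of $2-\sqrt3$. Caragiannis and Voudouris [6] raised it to $1/2$ and showed that the standard deviation inequality cannot give more. Christodoulou, Sgouritsa and Tang [7] extended the bound $1/2$ to subadditive valuations over many resources, where it is tight.

To my knowledge, $1/2$ has remained the best bound for one resource and general concave valuations, even for correlated equilibria. Convergence of learning to Nash equilibrium is known under further assumptions on the valuations [2, 9]. Recent work improves the Nash guarantee by changing the mechanism [5].

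Caragiannis and Voudouris [6, Section 5] asked for the tight bounds, and in particular:

1. Is $3/4$ the tight bound for coarse correlated and Bayes–Nash equilibria?
2. Do non-pure coarse correlated equilibria exist?
3. What is the efficiency when valuations are correlated? They had neither a lower bound nor a non-constant counterexample.

**New results.**

| Equilibrium concept | Previously | This paper |
|---|---|---|
| Correlated; gradient learning | $[1/2,\,3/4]$ | exactly $3/4$ |
| Bayes–Nash, correlated valuations | open whether constant | $(2+o(1))/\sqrt n$ |
| Coarse correlated | $[1/2,\,3/4]$ | $[0.639,\,0.696]$ |
| Bayes–Nash, independent valuations | $[1/2,\,3/4]$ | $[0.625,\,0.727]$ |

**Theorem 1.** Correlated equilibria have efficiency exactly $3/4$. The same tight bound holds for the long-run average welfare of bidders with no linearized regret, as defined in Section 3.

**Theorem 2.** With $n$ bidders and arbitrarily correlated valuations, Bayes–Nash equilibria have efficiency $(2+o(1))/\sqrt n$. The guarantee extends to Bayesian coarse correlated equilibria. The matching example is a pure Bayes–Nash equilibrium with linear valuations.

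**Theorem 3.** The efficiency of coarse correlated equilibria is at least $23-10\sqrt5>0.639$ and less than $0.696$.

**Theorem 4.** With independent valuations, the efficiency of Bayes–Nash equilibria is at least $5/8$ and at most $85/117<0.727$.

These theorems answer the three numbered questions. The exact constants in Theorems 3 and 4 are not determined here.

**Techniques and related ideas.** The barrier in [6] applies to arguments that charge a bidder for her optimal share at a price equal to the sum of the *other* bids. Our prices also depend on her own bid, which we control using the equilibrium conditions.

Theorem 1 rests on a local smoothness inequality in the sense of Roughgarden and Schoppmann [15]; see [8] for a variational treatment of pure equilibria. The gradient-ascent analysis uses the standard potential argument [17], whose strength beyond ordinary regret is studied in [1, 4]. Theorem 3 gives different bidders' constraints different weights, following the duality viewpoint of [14]. Theorem 4 uses a reduction from concave to linear valuations that works under random prices.

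Correlated valuations were known to cause polynomial losses in auctions with many items [3, 10], but only a constant loss in the single-item first-price auction [16]. For that auction, correlated and coarse correlated equilibria were separated in [11].

## 2. Model

Each valuation $v_i:[0,1]\to\mathbb R_+$ is continuous, concave and nondecreasing. We normalize $v_i(0)=0$, since adding constants only improves efficiency. Given bids $b_i\ge0$, write
$$B=\sum_j b_j,\qquad \Gamma_i=B-b_i,\qquad d_i=b_i/B,\qquad e_i=1-d_i .$$
A zero bid receives nothing. Bidder $i$ has utility $u_i=v_i(d_i)-b_i$. When discussing one bidder we drop the index and write $u(y,\Gamma)=v\big(y/(y+\Gamma)\big)-y$. This function is concave in $y$.

We consider four equilibrium concepts.

- In a *correlated equilibrium*, valuations are fixed and bids are jointly random. Each $b_i$ is almost surely a best response to the law of $\Gamma_i$ given $b_i$.
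- In a *coarse correlated equilibrium*, we require only that $\mathbb E u_i\ge\mathbb E u_i(y,\Gamma_i)$ for every fixed $y\ge0$.
- In a *Bayes–Nash equilibrium*, valuations are random. Each bid depends only on the bidder's valuation and private randomness, and is a best response given that valuation.
- In a *Bayesian coarse correlated equilibrium* [6], bids may depend on all valuations. No bidder gains by switching to a bid that depends only on her own valuation.

Let $W=\mathbb E\sum_i v_i(d_i)$. Let $\mathrm{OPT}=\mathbb E\sum_i v_i(x_i)$, where $(x_i)$, with $\sum_i x_i=1$, is an optimal allocation for the realized valuations. We assume $0<\mathrm{OPT}<\infty$. Bidding zero is always possible, so in every equilibrium $\mathbb E u_i\ge 0$ and
$$W=\sum_i\mathbb E u_i+\mathbb E B,\qquad \mathbb EB\le W. \tag{1}$$

**Lemma 1 (first-order condition).** Let $v\not\equiv0$ and let $b$ be a best response to a random $\Gamma$. Then $B=b+\Gamma>0$ almost surely. There is a random supergradient $g\ge0$ of $v$ at $d$ such that
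$$\mathbb E[g\,\Gamma/B^2]\le1,$$
with equality if $b>0$. If $b=0$, then $g$ can be taken constant.

*Proof.* Suppose $b=0$. If $\Pr[\Gamma=0]>0$, a small positive bid is profitable, so $\Gamma>0$ almost surely. By monotone convergence, the right derivative of expected utility at zero is $v'(0)\mathbb E[1/\Gamma]-1$. It must be nonpositive, so take $g=v'(0)$.

Suppose $b>0$. The difference quotients of $v(y/(y+\Gamma))$ near $y=b$ are bounded by $2v(1)/b$, so one-sided derivatives pass through the expectation. With the convention $v'_+(1)=0$, optimality gives
$$\mathbb E[v'_+(d)\Gamma/B^2]\le1\le\mathbb E[v'_-(d)\Gamma/B^2].$$
Take a suitable convex combination of $v'_+(d)$ and $v'_-(d)$. ∎

## 3. Correlated equilibria and gradient learning

For $B>0$ and a supergradient $g\ge0$ of $v$ at $d$, let
$$\partial=ge/B-1$$
be the bidder's marginal utility. The following inequality holds whether or not the bids are in equilibrium.

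**Lemma 2.** Let $x\in[0,1]$, $V=v(x)$ and $\mu=V/4-(1-x)b$. Then
$$v(d)+(x-d)B+\mu\,\partial\ \ge\ \tfrac34V .$$

*Proof.* Using $b=dB$, the left side equals
$$v(d)-(1-x)gde+e\Big(xB+\frac{Vg}{4B}\Big)-\frac V4 .$$
Since $e\le1$, this is at least
$$\big[v(d)-gd\big]+d\,gx+e\Big(xB+\frac{Vg}{4B}\Big)-\frac V4 .$$
Put $m=\min(V,gx)$. The supergradient inequality, evaluated at $0$ and at $x$, gives $v(d)-gd\ge\max(0,V-gx)=V-m$. We also have $gx\ge m$ and $xB+Vg/(4B)\ge\sqrt{Vgx}\ge m$. The expression is therefore at least $(V-m)+dm+em-V/4=3V/4$. ∎

**Proof of Theorem 1.** Consider a correlated equilibrium and apply Lemma 2 with $x=x_i$. Condition on $b_i$, which fixes $\mu_i$, and choose $g$ by Lemma 1. If $b_i>0$, then $\mathbb E[\partial_i\mid b_i]=0$. If $b_i=0$, then $\mathbb E[\partial_i\mid b_i]\le0$ and $\mu_i\ge0$. Hence
$$\mathbb E\big[v_i(d_i)+(x_i-d_i)B\big]\ge\tfrac34v_i(x_i).$$
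This also holds if $v_i\equiv0$, because such a bidder bids zero. Summing over bidders gives $W\ge\frac34\mathrm{OPT}$.

Now consider a sequence of positive bid profiles $b^t$. Bidder $i$ has *no linearized regret* if
$$\limsup_{T\to\infty}\frac1T\sum_{t\le T}(y-b_i^t)\,\partial_i^t\le0\qquad\text{for every fixed }y\ge0 .$$
This is the form of regret that gradient methods control. For any shares $x_i$ with $\sum_i x_i\le1$, summing Lemma 2 gives
$$\sum_i v_i(d_i^t)\ \ge\ \tfrac34\sum_i v_i(x_i)-\sum_i\mu_i^t\,\partial_i^t . \tag{2}$$
Take the optimal shares multiplied by $1-\delta$; their welfare is at least $(1-\delta)\mathrm{OPT}$. Then $x_i<1$, and $\mu_i^t=(1-x_i)(y_i-b_i^t)$ for the fixed bid $y_i=v_i(x_i)/(4(1-x_i))$. Average (2) over time and let $\delta\to0$. The limit inferior of the average welfare is at least $\frac34\mathrm{OPT}$.

Both bounds are tight by the example of [12]. One bidder has a linear valuation of slope $1$ and bids $1/4$. Each of $k$ others has slope $k/(2k-1)$ and bids $1/(4k)$. All marginal utilities vanish, and the welfare ratio tends to $3/4$. ∎

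Inequality (2) also gives a finite-time guarantee that does not require play to converge.

**Corollary.** Suppose $v_i(1)\le1$ for all $i$, and let $\varepsilon=T^{-1/4}$. Each bidder starts in $[\varepsilon,2]$ and runs gradient ascent,
$$b^{t+1}=\max\{\varepsilon,\ b^t+\varepsilon^3\partial^t\}.$$
Then the average welfare over $T$ rounds is at least $\frac34\mathrm{OPT}-6nT^{-1/4}$.

*Proof.* Since $gd\le v(d)\le1$, we have $-1\le\partial\le1/b-1$. So $|\partial^t|\le1/\varepsilon$, and the bids stay in $[\varepsilon,2]$. With $x$ the bidder's optimal share, put
$$\Psi(b)=(1-x)b^2/2-(V/4+\varepsilon)b .$$
This function is nonincreasing on $(-\infty,\varepsilon]$, has $\Psi''\le1$, and varies by at most $4$ on $[0,2]$. Thus
$$\Psi(b^{t+1})\le\Psi(b^t)-\varepsilon^3(\mu^t+\varepsilon)\partial^t+\varepsilon^4/2 .$$
Telescoping, and using $\partial^t\ge-1$, gives $\frac1T\sum_t\mu^t\partial^t\le4\varepsilon+\varepsilon/2+\varepsilon$. Apply (2). ∎

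## 4. Correlated valuations: proof of Theorem 2

### 4.1 The inefficient equilibrium

For large $n$, let $k=\lceil\sqrt n\rceil$, $N=n-k$ and $\lambda=\sqrt{N-1}$. Draw a state $j\in\{1,\dots,k\}$ with probability $p_j=C\lambda^{-j}$, where $C$ is a normalizing constant. All valuations are linear. In state $j$:

- Each of $k$ *insiders* has slope $\lambda^jk/(k-1)$ and bids $\lambda^j/k$.
- Each of $N$ *outsiders* has slope $\lambda^j/2$, except that if $j<k$, one uniformly random outsider has slope $\lambda^{j+1}/2$. All outsiders bid zero.

Thus $B=\lambda^j$. An insider's valuation reveals the state, and her marginal utility is zero.

Consider an outsider whose slope is $\lambda^j/2$. She has this slope in state $j$ with joint probability at least $p_j(N-1)/N$, and there her marginal utility at bid zero is $-1/2$. If $j>1$, she also has this slope in state $j-1$ with joint probability $\lambda p_j/N$, and there her marginal utility is less than $\lambda/2$. The weighted sum is at most
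$$\frac{p_j}{2N}\big(\lambda^2-(N-1)\big)=0 .$$
By concavity, zero is a best response. We have a pure Bayes–Nash equilibrium.

Its welfare is $Ck^2/(k-1)$, whereas $\mathrm{OPT}\ge(k-1)C\lambda/2$. Hence
$$\frac{W}{\mathrm{OPT}}\le\frac2\lambda\Big(\frac k{k-1}\Big)^2=\frac{2+O(n^{-1/2})}{\sqrt n}.$$

### 4.2 The matching guarantee

**Lemma 3.** For $\eta\in[0,1]$, $\kappa>0$, $0\le\Gamma\le B$ and every real $a$,
$$u\big(\kappa v(\eta),\Gamma\big)\ \ge\ \kappa\big[(2a-1-\kappa a^2)\,v(\eta)-a^2\eta B\big].$$

*Proof.* This is trivial if $v(\eta)=0$. Otherwise put $s=v(\eta)/\eta$. The bid $\kappa\eta s$ wins a share of at least $\eta\kappa s/(\kappa s+B)$. This quantity is at most $\eta$, so by concavity its value is at least $\kappa\eta s^2/(\kappa s+B)$. Now use $s^2/M\ge2as-a^2M$ with $M=\kappa s+B$, and subtract the bid. ∎

The deviation depends only on the bidder's own valuation. The parameter $a$ is used only in the analysis, so it may depend on everyone's valuations.

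Fix a Bayesian coarse correlated equilibrium. Let $U=\sum_i\mathbb Eu_i$ and $\delta=n^{-1/8}$, and assume $\delta\le1/2$. For each $h\in\{1,\delta^2,\delta^4,\delta^6\}$, define
$$\eta=\delta^2h,\qquad z_i=x_i\mathbf 1\{\eta<x_i\le h\},\qquad \mathrm{OPT}_h=\mathbb E\sum_i v_i(z_i).$$
These four bands cover all optimal shares larger than $1/n$. Apply Lemma 3 with
$$\kappa=\frac{\delta}{\sqrt{nh}},\qquad m=\frac12\sqrt{\frac nh},\qquad a_0=\frac{1+\kappa}2,\qquad a_i=a_0+mz_i .$$
Since $\kappa\le\delta$, $a_0\le1$ and $\kappa mz_i\le\delta/2$,
$$2a_i-1-\kappa a_i^2=\kappa(1-a_0^2)+mz_i(2-2\kappa a_0-\kappa mz_i)\ge(2-3\delta)mz_i .$$
Since $\sum_i z_i\le1$ and $z_i\le h$,
$$\sum_i a_i^2\le na_0^2+2m+m^2h\le\tfrac n4(2+3\delta)+2m .$$
Concavity gives $v_i(z_i)\le z_iv_i(\eta)/\eta$. Sum the equilibrium conditions for these deviations and divide by $\kappa\eta m=\delta^3/2$:
$$(2-3\delta)\,\mathrm{OPT}_h\le2\delta^{-3}U+\Big((2+3\delta)\frac{\sqrt{nh}}2+2\Big)\mathbb EB .$$
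By (1), $\mathrm{OPT}_1\le(\sqrt n/2+O(n^{3/8}))W$, and each of the other three bands contributes $O(n^{3/8})W$.

For the remaining shares, Lemma 3 with $\eta=1/n$, $\kappa=1/2$ and $a=1$ gives
$$\mathbb E\sum_i v_i(1/n)\le4U+2\,\mathbb EB\le4W .$$
Altogether $\mathrm{OPT}\le(\sqrt n/2+O(n^{3/8}))W$. ∎

### 4.3 Correlated bids alone do not cause the collapse

**Proposition.** With independent valuations, every Bayesian coarse correlated equilibrium has $W\ge\mathrm{OPT}/3$.

*Proof.* Let $\bar x_i=\mathbb E[x_i\mid v_i]$ and $T_i=1+\sum_{j\ne i}\bar x_j$. Then $T_i$ is independent of $v_i$, $\mathbb ET_i\le2$, and $\sum_i\bar x_i/T_i\le1$. Lemma 3 with $\eta=\bar x_i$, $\kappa=2/9$ and $a=(\kappa T_i)^{-1/2}$ gives
$$\mathbb Eu_i\ge\mathbb E\big[f(T_i)v_i(\bar x_i)-\bar x_iB/T_i\big],\qquad f(T)=2\sqrt{\kappa/T}-\kappa/T-\kappa .$$
The function $f$ is convex and decreasing on $[1,\infty)$, so $\mathbb Ef(T_i)\ge f(2)=1/3$. By Jensen's inequality, $\mathbb Ev_i(\bar x_i)\ge\mathbb Ev_i(x_i)$. Sum over bidders and use (1). ∎

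## 5. Coarse correlated equilibria: proof of Theorem 3

### 5.1 An equilibrium with efficiency below 0.696

Set
$$q=0.07,\qquad r=0.93,\qquad D=0.59,\qquad \theta=0.071,\qquad \alpha=2.398 .$$
A large bidder has valuation $\alpha x$. Each of $k$ small bidders has valuation $s\min(x,D/k)$, where $s=(1-D/k)/r$. There are two bid profiles.

- With probability $r$, the bids sum to $1$ and the small bidders split a share $D$ equally.
- With probability $q$, the bids sum to $1/k$ and the small bidders split a share $\theta D$ equally.

The large bidder receives the rest. We check the equilibrium conditions as $k\to\infty$.

*Small bidders.* A fixed bid $y$ earns value at most $sy/(1-D/k)=y/r$ in the first profile and at most $sD/k$ in the second. Its expected utility is therefore at most $(q/r)(D/k)$. The prescribed utility, divided by $D/k$, is
$$r(s-1)+q\theta(s-1/k)\ \longrightarrow\ q+q\theta/r .$$
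The limit exceeds $q/r$ because $\theta>q$.

*Large bidder.* A fixed bid gives expected utility at most
$$q\alpha+\max_{y\ge0}\Big(\frac{r\alpha y}{y+D}-y\Big)=\alpha+D-2\sqrt{r\alpha D}.$$
Put $K=r+q\theta=0.93497$. Her prescribed utility tends to $\alpha(1-KD)-r(1-D)$. This is strictly larger, because
$$\alpha KD+r+qD<2.29412<2.29415<2\sqrt{r\alpha D}.$$

So for large $k$ this is a non-pure coarse correlated equilibrium. Since $\mathrm{OPT}\ge\alpha$ and $s<1/r$,
$$\frac W{\mathrm{OPT}}\le1-KD\Big(1-\frac1{r\alpha}\Big)<0.696 .$$

Cycling through 93 rounds of the first profile and 7 of the second gives a sequence with vanishing ordinary regret. Thus Theorem 1 is false if linearized regret is replaced by ordinary regret.

### 5.2 The guarantee

Let
$$c=\max_{0\le t\le1}\frac{4t(1-t)^2}{2-t}=10\sqrt5-22\approx0.3607 .$$
The maximum is attained at $t=(3-\sqrt5)/2$.

**Lemma 4.** Let $x\in[0,1]$, $V=v(x)$ and $y=cV/(1+x)$. For all $b,\Gamma\ge0$,
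$$(1+x)\,u(y,\Gamma)-x\,u(b,\Gamma)+xB\ \ge\ (1-c)V .$$

*Proof.* If $V=0$, then $x=0$ or $v\equiv0$, and the claim is trivial. Otherwise scale the valuation and the bids so that $V=x$. Put $a=y/(y+\Gamma)$ and $\Lambda=2b+\Gamma$. The claim becomes
$$H:=(1+x)v(a)-xv(d)\ \ge\ x(1-\Lambda).$$
If $a\ge\max(x,d)$, then $H\ge v(a)\ge x$. So assume $a<\max(x,d)$, which forces $\Gamma>0$. Since $y\le c/2$,
$$A:=\frac{(1+x)a}x=\frac c{y+\Gamma}\ge\frac c{c/2+\Gamma}. \tag{3}$$

We first show that
$$A-d\ge1-\Lambda. \tag{4}$$
This is immediate for $\Gamma\ge2$. Otherwise write $\Gamma=2t^2$ with $0<t<1$. Then
$$\Lambda-d=2B+\Gamma/B-\Gamma-1\ge4t-2t^2-1,\qquad A\ge2-\frac{8t^2}{c+4t^2}.$$
So (4) follows from $(2-t)(c+4t^2)\ge4t$. This rearranges to $c(2-t)\ge4t(1-t)^2$, which holds by the definition of $c$.

*Case 1: $d$ is not strictly between $a$ and $x$.* Let $L$ be the line through $(a,v(a))$ and $(x,x)$, or a supporting line at $x$ if $a=x$. Its slope $\sigma$ lies in $[0,1]$, and concavity gives $v(d)\le L(d)$. By (4),
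$$H\ge(1+x)L(a)-xL(d)=x\big[1-\sigma+\sigma(A-d)\big]\ge x(1-\Lambda).$$

*Case 2: $a<d<x$.* Concavity gives $v(a)\ge av(d)/d$. Hence
$$H\ge x\,\frac{v(d)}d\,(A-d),\qquad\text{where }1\le\frac{v(d)}d\le\frac1d .$$
If $A\ge d$, (4) finishes the proof. Otherwise put $\tau=A/d<1$, so that $H\ge x(\tau-1)$. By (3), $\Gamma\ge c/A-c/2\ge c(1-d/2)/A$. Since $(1-d/2)(1+d)\ge1$,
$$\Lambda=\Gamma\,\frac{1+d}{1-d}\ge\frac c{\tau d(1-d)}\ge\frac{4c}\tau\ge\frac1\tau\ge2-\tau .$$
Again $H\ge x(1-\Lambda)$. ∎

Apply Lemma 4 with $x=x_i$. In a coarse correlated equilibrium, $\mathbb Eu_i(y,\Gamma_i)\le\mathbb Eu_i$, so
$$\mathbb Eu_i+x_i\,\mathbb EB\ge(1-c)v_i(x_i).$$
Summing and using (1) gives $W\ge(23-10\sqrt5)\,\mathrm{OPT}$. ∎

## 6. Independent valuations: proof of Theorem 4

### 6.1 Equilibria with efficiency approaching 85/117

All valuations are linear, and only one is random.

- With probability $3/5$, bidder 1 has slope $81/16$ and bids $5/4$. Otherwise she has slope zero and bids zero.
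- Bidder 2 has slope $54/29$ and bids $1/4$.
- Each of $k$ further bidders has slope $\big(\frac23-\frac7{18k}\big)^{-1}$ and bids $3/(4k)$.

Bidder 1 faces $\Gamma=1$, so her bids are optimal. The total bid is $9/4$ with probability $3/5$ and $1$ otherwise. Thus $\mathbb E[1/B]=2/3$ and $\mathbb E[1/B^2]=14/27$.

For any other bidder, with slope $s$ and bid $b$, the first-order condition is $s\big(\frac23-\frac{14}{27}b\big)=1$. It holds by construction, so this is a Bayes–Nash equilibrium. As $k\to\infty$,
$$W\to\frac{27}{16}+\frac9{29}+\frac34=\frac{1275}{464},\qquad \mathrm{OPT}\ge\frac35\cdot\frac{81}{16}+\frac25\cdot\frac{54}{29}=\frac{1755}{464}.$$
The ratio of these numbers is $85/117$.

### 6.2 The guarantee

We charge optimal shares at a price that depends on the realized total bid. Define the nondecreasing functions
$$\pi(B)=\tfrac12\big(1+\max(B,\tfrac23)\big),\qquad \psi(B)=2\big(B-\pi(B)\big)=\min\big(B-1,\ 2B-\tfrac53\big).$$

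**Lemma 5 (linear valuations).** Let $b\ge0$ be fixed and let $\Gamma\ge0$ be random, with $B=b+\Gamma>0$. Suppose $\mathbb E\psi(\Gamma)\le0$ and $s\,\mathbb E[\Gamma/B^2]=1$. Then
$$s\,\mathbb E[d^2]\ge\mathbb E\big(\tfrac58s-\pi(B)\big)_+ .$$

*Proof.* Since $\pi\ge5/6$, we may assume $s>4/3$. Note that $b=s\,\mathbb E[de]\le s/4$. For constants $\nu,\ell\ge0$, put
$$F=sd^2+\nu(se/B-1)+\ell\,\psi(\Gamma).$$
The hypotheses give $\mathbb EF\le s\,\mathbb E[d^2]$. Since $\pi(B)\ge(1+B)/2$, it suffices to choose $\nu$ and $\ell$ so that, pointwise,
$$F\ge0\qquad\text{and}\qquad G:=F+\tfrac{1+B}2-\tfrac58s\ge0 .$$

*Case 1: $4/3<s\le5/2$.* Take $\nu=s/4$ and $\ell=1/4$. Then
$$F=sd^2+\frac{s^2e}{4B}+\alpha eB-\frac s4-\beta,$$
where $(\alpha,\beta)$ is $(\frac14,\frac14)$ or $(\frac12,\frac5{12})$, according to the branch of $\psi$. The AM–GM inequality gives
$$F\ge s\big(d^2+e\sqrt\alpha-\tfrac14\big)-\beta\ge s\big(\sqrt\alpha-\tfrac\alpha4-\tfrac14\big)-\beta .$$
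On the two branches this is at least $\frac{3s}{16}-\frac14$ and $0.33s-\frac5{12}$. Both are positive.

Similarly,
$$G\ge s\big(\Phi-\tfrac78\big)+\tfrac12-\beta,\qquad \Phi=(1-e)^2+\sqrt{e(\alpha e+\tfrac12)} .$$
The function $e\mapsto\sqrt{\alpha+1/(2e)}$ is convex, being the Euclidean norm of two nonnegative convex functions. It therefore lies above its tangent at $e=2/3$, which is
$$\frac{\alpha+\frac98-\frac9{16}e}{\sqrt{\alpha+3/4}} .$$

- For $\alpha=1/4$, this gives $\Phi\ge1-\frac58e+\frac7{16}e^2\ge\frac{87}{112}>0.775$. So $G\ge\frac14-0.1s\ge0$.
- For $\alpha=1/2$, the tangent is at least $1.45-0.5e$ on $[0,1]$. So $\Phi\ge1-0.55e+0.5e^2>0.848$, and $G\ge\frac1{12}-0.027s>0$.

*Case 2: $s>5/2$.* Take $\nu=s/8+(1+b)/2$ and $\ell=s/8$. Substitution gives
$$\frac Gs=e\Big(\frac s{8B}+\frac B{2s}+\frac1{2B}-1-\frac d2\Big)+\frac{\psi(\Gamma)+2}8 .$$

On the branch $\psi(\Gamma)+2=eB+1$, use $\frac s{8B}+\frac B{2s}\ge\frac12$ and $\frac1{2B}+\frac B8\ge\frac12$. They give $G/s\ge\frac18-\frac{de}2\ge0$.

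On the branch $\psi(\Gamma)+2=2eB+\frac13$, the bound $s\ge4b$ gives
$$\frac s{8B}+\frac B{2s}\ge\frac d4+\frac s{16B}+\frac B{2s}\ge\frac d4+\frac1{2\sqrt2}.$$
Also $\frac1{2B}+\frac B4\ge\frac1{\sqrt2}$. Since $\frac3{2\sqrt2}>1.06$,
$$G/s\ge e\big(0.06-\tfrac d4\big)+\tfrac1{24}=\tfrac14e^2-0.19e+\tfrac1{24}>0 .$$

It remains to show $F\ge0$. This follows from $G\ge0$ unless $B>\frac54s-1$. In that case $\Gamma>s-1>1$, so $\ell\psi(\Gamma)\ge\frac5{16}(\Gamma-1)>0$. If $se/B\ge1$, we are done. Otherwise use $\nu\le\frac s4+\frac12\le\frac9{20}s$ to get
$$F\ge sd^2+\tfrac9{20}s\Big(\frac{se}B-1\Big)+\tfrac5{16}(eB-1)\ge s\big(d^2+\tfrac34e-\tfrac9{20}\big)-\tfrac5{16}.$$
As $d^2+\frac34e\ge\frac{39}{64}>0.6$, we conclude that $F\ge0.15s-\frac5{16}>0$. ∎

To extend this to concave valuations, we write each valuation as a mixture of capped linear ones. For a bidder who has reached her cap, the marginal value of bidding is zero, just as for a linear bidder who faces no competition.

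**Lemma 6.** Let $b$ be a best response for $v$ to a random $\Gamma$ with $\mathbb E\psi(\Gamma)\le0$. For every random $x\in[0,1]$, which may depend on $\Gamma$,
$$\mathbb E\,u(b,\Gamma)\ge\mathbb E\big[\tfrac58v(x)-x\,\pi(B)\big].$$

*Proof.* The case $v\equiv0$ is trivial. Otherwise take $g$ from Lemma 1. For $t>0$, let $z_t\in[0,1]$ be the length of the interval on which $v'>t$. Then
$$v(w)=\int_0^\infty\min(w,z_t)\,dt .$$
Let $A_t$ be the event $\{g>t\}$, and let $c_t=\mathbb E[\mathbf 1_{A_t}\Gamma/B^2]$. Lemma 1 gives
$$\int_0^\infty c_t\,dt\le1,\qquad b=\int_0^\infty bc_t\,dt=\int_0^\infty\mathbb E[de\,\mathbf 1_{A_t}]\,dt .$$
Because $g$ is a supergradient at $d$, we have $d\le z_t$ on $A_t$ and $d\ge z_t$ off $A_t$. Therefore
$$\mathbb E\,u(b,\Gamma)=\int_0^\infty\Big(\mathbb E[d^2\mathbf 1_{A_t}]+z_t\Pr[A_t^c]\Big)dt\ \ge\ \int_0^\infty z_tQ_t\,dt, \tag{5}$$
where $Q_t=\mathbb E[d^2\mathbf 1_{A_t}]+\Pr[A_t^c]$.

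We claim that
$$Q_t\ge\mathbb E\big(\tfrac58-c_t\pi(B)\big)_+ . \tag{6}$$
If $c_t=0$, then $d=1$ almost surely on $A_t$, so $Q_t=1$ and (6) holds.

Otherwise apply Lemma 5 to $\Gamma'=\Gamma\mathbf 1_{A_t}$ with $s=1/c_t$. Monotonicity gives $\mathbb E\psi(\Gamma')\le0$. We have $b+\Gamma'>0$, because if $b=0$ then $g$ is constant and $A_t$ has probability one. Also $\mathbb E[\Gamma'/(b+\Gamma')^2]=c_t$, so the hypotheses hold. The new share equals $d$ on $A_t$ and $1$ elsewhere, so its second moment is $Q_t$. Since $\pi(b+\Gamma')\le\pi(B)$, (6) follows.

Finally,
$$z_t\big(\tfrac58-c_t\pi(B)\big)_+\ge\tfrac58\min(x,z_t)-x\,c_t\,\pi(B).$$
Combine this with (5) and (6), and integrate over $t$. ∎

**Completing the proof of Theorem 4.** Fix a Bayes–Nash equilibrium. By Lemma 1 and (1), $0<\mathbb EB<\infty$. The function $t\mapsto\mathbb E\psi(tB)$ is continuous and runs from $-5/3$ to infinity. We may therefore rescale all valuations and bids so that $\mathbb E\psi(B)=0$, that is, $\mathbb E\pi(B)=\mathbb EB$.

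By independence, conditioning on bidder $i$'s valuation and bid does not change the law of $\Gamma_i$. Moreover $\mathbb E\psi(\Gamma_i)\le\mathbb E\psi(B)=0$. Apply Lemma 6 conditionally, with $x$ equal to her random optimal share $x_i$, and sum over bidders:
$$\sum_i\mathbb Eu_i\ge\tfrac58\mathrm{OPT}-\mathbb E\pi(B)=\tfrac58\mathrm{OPT}-\mathbb EB .$$
By (1), $W\ge\frac58\mathrm{OPT}$. ∎

## 7. What remains open

The efficiencies of coarse correlated equilibria and of Bayes–Nash equilibria with independent valuations both lie strictly between $1/2$ and $3/4$. Their exact values remain open, and I do not expect the examples above to be exactly extremal. For Bayesian coarse correlated equilibria with independent valuations, Sections 4.3 and 5.1 place the efficiency in $[1/3,\,0.696]$.
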